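\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\sK{\mathcal K}
\newcommand{\zk}{\mathcal Z_{\mathcal K}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Complex structures on moment-angle manifolds]{A short construction
of complex-analytic structures on moment-angle manifolds}
\author{Claude}
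\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Panov and
Ustinovsky that the moment-angle manifold of a complete simplicial fan,
if even-dimensional, is a compact complex quotient of a coordinate
subspace arrangement complement. One inequality shows that the complement
is the product of a vector space and the moment-angle complex. An
averaging formula then gives a smooth slice which serves for the real
action and for all the holomorphic actions at once.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{moment-angle complex} $\zk$ of a simplicial complex $\sK$ on $m$
vertices is a compact subset of $\C^m$ assembled from products of discs
and circles. It goes back to Davis and Januszkiewicz~\cite{da-ja91} and is
one of the basic spaces of toric topology~\cite{bu-pa15}. It lies in the
complement $U(\sK)$ of an arrangement of coordinate subspaces, and it
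acquires geometric structures by being identified with quotients
of~$U(\sK)$.

For polytopal $\sK$, Bosio and Meersseman~\cite{bo-me06} found complex
structures on $\zk$ by relating it to the non-K\"ahler manifolds of
L\'opez de Medrano, Verjovsky and Meersseman~\cite{lo-ve97,meer00}. Panov
and Ustinovsky~\cite{pa-us12} treated every $\sK$ which underlies a
complete simplicial fan in~$\R^n$. They proved that $\zk$ is the quotient
of $U(\sK)$ by a free proper action of $\R^{m-n}$, and, when $m-n=2\ell$,
also by a free proper holomorphic action of~$\C^\ell$. For rational fans,
complex structures were obtained independently by Tambour~\cite{tamb12},
using the manifolds of Bosio~\cite{bosi01}. The toric side of the
construction was developed by Battisti~\cite{batt13} and
Ishida~\cite{ishi19}. The existence of smooth structures for arbitrary
spheres $\sK$ was recently settled by Choi and Jang~\cite{ch-ja26}, by
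smoothing theory.

The proof in~\cite{pa-us12} (see also~\cite[Ch.~6]{bu-pa15}) has several
stages. Freeness comes from the isotropy subgroups, and properness from a
hyperplane separating two cones. The intersection of an orbit with $\zk$
is found in a cubical complex, by passing to the quotient fan of each
stratum, and is then lifted along the torus action. Each stage is
afterwards transferred to the holomorphic action. In the recent
survey~\cite{pano24}, too, freeness, properness, compactness and the
identification of the quotient are separate results.

Our aim is to replace these stages by one statement: multiplication
$\R^{m-n}\times\zk\to U(\sK)$ is a homeomorphism. A single inequality
shows that this map is both injective and closed. Its image obviously
contains the dense torus $(\C^\times)^m$, so it is onto. The strata of
$U(\sK)$ never have to be examined, and no separation lemma, cubical
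decomposition, quotient fan or quotient manifold theorem is used.

Several ingredients are borrowed. The bijection~\eqref{bij} and its use on
the dense torus are in~\cite[proof of Th.~2.2]{pa-us12}, and the two index
sets in Lemma~\ref{estimate} are finite versions of the sets $I_\pm$ of
that proof. Battisti's properness criterion~\cite[\S2.2]{batt13} also uses
the splitting $v=v^+-v^-$ and a rescaling to the unit sphere, and he
derives compactness from the closures of the cones~\cite[\S1.2]{batt13}.
Averaging against a cut-off function is a standard tool for proper
actions; for global slices in general see~\cite{abel74}. Charts transverse
to the orbits are the usual way to make a leaf space complex, as
in~\cite{meer00}. The simplification consists in an estimate which holds
on all strata at once, and in deducing everything else from the resulting
product decomposition.

In Section~2 we prove the product decomposition and smooth it. This
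recovers \cite[Th.~2.2]{pa-us12}. In Section~3 we deduce the main theorem,
\cite[Th.~3.3]{pa-us12}, including the equivariant diffeomorphism, and
show that the complex structures are non-K\"ahler for every fan with
$n>0$. The Dolbeault cohomology computations of~\cite[\S5]{pa-us12} are
not treated here.

\section{Moment-angle complexes and smooth structures}

Let $\sK$ be a simplicial complex on $[m]=\{1,\ldots,m\}$, with
$\varnothing\in\sK$. We allow \emph{ghost vertices}, that is, elements $j$
with $\{j\}\notin\sK$. Write $\D$ for the closed unit disc and $\T$ for
the unit circle, and put
\begin{align*}
  \zk&=\bigl\{z\in\D^m\colon\{j\colon|z_j|<1\}\in\sK\bigr\}
      =\bigcup_{I\in\sK}\D^I\times\T^{[m]\setminus I},\\
  U(\sK)&=\bigl\{z\in\C^m\colon\{j\colon z_j=0\}\in\sK\bigr\}.
\end{align*}
The set $U(\sK)$ is open, $\zk$ is a compact subset of it, and the torus
$\T^m$ acts on both. For $u,z\in\C^m$ we write
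$e^uz=(e^{u_1}z_1,\ldots,e^{u_m}z_m)$.

Throughout, $\sK$ underlies a \emph{complete simplicial fan} $\Sigma$
in~$\R^n$, not necessarily rational. Thus we are given
$a_1,\ldots,a_m\in\R^n$ such that for each $I\in\sK$ the vectors $a_j$,
$j\in I$, are linearly independent. The cones $\sigma_I$ which they
generate are distinct for distinct~$I$, any two meet in a common face, and
together they cover~$\R^n$. The vectors at ghost vertices are arbitrary.
Set
\[
  \Lambda\colon\R^m\to\R^n,\quad x\mapsto\sum_jx_ja_j,\qquad
  V=\Ker\Lambda\cong\R^{m-n},\qquad R_\Sigma=\exp V.
\]
The set
\[
  P=\bigl\{p\in\R^m\colon p_j\ge0\text{ for all }j,\
  \{j\colon p_j>0\}\in\sK\bigr\}
\]
is a finite union of closed cones. The construction uses only one property
of the fan:
\begin{equation}\label{bij}
  \Lambda\colon P\to\R^n\quad\text{is a bijection.}
\end{equation}
It is onto because the cones cover~$\R^n$. If $p,q\in P$ have supports
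$I,J$ and $\Lambda p=\Lambda q$, then the common face
$\sigma_I\cap\sigma_J$ contains a relative interior point of each cone.
Hence $\sigma_I=\sigma_J$, so $I=J$, and $p=q$ by linear independence.

For $t\ge0$ we thicken $\zk$ to
\[
  Z_t=\bigl\{y\in\C^m\colon|y_j|\le e^t\text{ for all }j,\
  \{j\colon|y_j|<e^{-t}\}\in\sK\bigr\}.
\]
Then $Z_0=\zk$. Each $y\in U(\sK)$ is an interior point of some $Z_t$:
take $t$ so large that $e^{-t}<|y_j|<e^t$ for all nonzero~$y_j$. We use
the maximum norm on~$\R^m$.

\begin{lemma}\label{estimate}
There is a constant $c$ such that, for all $t\ge0$, $v\in V$ and
$z\in\zk$,
\[
  e^vz\in Z_t\quad\Longrightarrow\quad\|v\|\le ct.
\]
\end{lemma}

\begin{proof}
Write $v=v^+-v^-$, where $v^\pm_j=\max(\pm v_j,0)$, and let
\[
  N(v)=\dist(v^+,P)+\dist(v^-,P).
\]
If $v\in V$ and $N(v)=0$, then $v^+$ and $v^-$ lie in $P$ and have the
same image under~$\Lambda$, so $v=0$ by~\eqref{bij}. As $N$ is continuous
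and positively homogeneous, compactness of the unit sphere of $V$ gives
$\delta>0$ with $N(v)\ge\delta\|v\|$ on~$V$.

Now let $z\in\zk$ and $y=e^vz\in Z_t$. Since $|y_j|\le e^t$ and
$|z_j|\le1$, we have
\[
  \{j\colon v_j>t\}\subset\{j\colon|z_j|<1\}\in\sK,\qquad
  \{j\colon v_j<-t\}\subset\{j\colon|y_j|<e^{-t}\}\in\sK.
\]
So if we replace by zero those coordinates of $v^+$, or of $v^-$, which
are at most~$t$, we get a point of~$P$. Hence $N(v)\le2t$, and we may take
$c=2/\delta$.
\end{proof}

\begin{theorem}\label{product}
The map
\[
  \Phi\colon V\times\zk\to U(\sK),\qquad(v,z)\mapsto e^vz,
\]
is a homeomorphism. Consequently $R_\Sigma$ acts on $U(\sK)$ freely and
properly, and the natural map $\zk\to U(\sK)/R_\Sigma$ is a
$\T^m$-equivariant homeomorphism.
\end{theorem}

\begin{proof}
\emph{The map is injective.} If $e^vz=e^{v'}z'$, then $e^{v-v'}z\in Z_0$.
Lemma~\ref{estimate} with $t=0$ gives $v=v'$, and hence $z=z'$.

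\emph{It is closed.} Suppose that $\Phi(v^k,z^k)\to y\in U(\sK)$. The
sequence eventually lies in one $Z_t$, so the $v^k$ are bounded by
Lemma~\ref{estimate}. Since $\zk$ is compact, $(v^k,z^k)$ has a convergent
subsequence, and $\Phi$ takes its limit to~$y$.

\emph{Its image is dense.} Let $y\in(\C^\times)^m$ and $x_j=\log|y_j|$.
By~\eqref{bij} there is $p\in P$ with $v=x+p\in V$. The coordinates of
$e^{-v}y$ have moduli $e^{-p_j}$, so $e^{-v}y\in\zk$.

Thus $\Phi$ is a closed continuous bijection. It turns the action of
$R_\Sigma$ into translation of the factor~$V$, which is free and proper,
and it turns the action of $\T^m$ into the action on the factor~$\zk$.
\end{proof}

The subset $\zk\subset\C^m$ has corners, so we replace it by a smooth
slice.

\begin{construction}\label{mean}
Choose a smooth function $\beta\ge0$ with compact support in $U(\sK)$
which is positive on~$\zk$. After averaging we may assume it to be
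$\T^m$-invariant. Define $F\colon U(\sK)\to V$ as the centre of mass
\[
  F(z)=\int_Vv\,\beta(e^{-v}z)\,dv\Big/\int_V\beta(e^{-v}z)\,dv.
\]
The denominator is positive, because every orbit meets~$\zk$. By
properness, the integrands vanish outside a fixed bounded subset of $V$
while $z$ ranges over a compact set. Hence $F$ is smooth. The invariance
of $\beta$ and the substitution $v\mapsto v+u$ give
\begin{equation}\label{equiv}
  F(e^{u+i\theta}z)=F(z)+u\qquad\text{for all }u\in V,\ \theta\in\R^m.
\end{equation}
\end{construction}

\begin{theorem}\label{slice}
Let $F\colon U(\sK)\to V$ be a smooth map satisfying~\eqref{equiv}. Then
$S=F^{-1}(0)$ is a compact $\T^m$-invariant smooth submanifold of
dimension $m+n$, and for every linear map $B\colon V\to\R^m$ the map
\[
  \Phi_B\colon V\times S\to U(\sK),\qquad(v,s)\mapsto e^{v+iBv}s,
\]
is a $\T^m$-equivariant diffeomorphism. In particular $U(\sK)/R_\Sigma$ is
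a smooth manifold, equivariantly diffeomorphic to $S$ and equivariantly
homeomorphic to~$\zk$.
\end{theorem}

\begin{proof}
By~\eqref{equiv}, $F$ is a $\T^m$-invariant submersion. So $S$ is an
invariant submanifold of dimension $2m-(m-n)$. Again by~\eqref{equiv}, the
smooth map
\[
  z\mapsto\bigl(F(z),\,e^{-F(z)-iBF(z)}z\bigr)
\]
is inverse to~$\Phi_B$. Taking $B=0$ identifies $U(\sK)/R_\Sigma$
with~$S$. By Theorem~\ref{product}, $S$ is then equivariantly homeomorphic
to $\zk$, and so is compact.
\end{proof}

The smooth structure so obtained on $U(\sK)/R_\Sigma$ is the unique one
for which the quotient map is a submersion. It is therefore independent
of~$F$, and it is the smooth structure given to $\zk$ in~\cite{pa-us12}.
From now on $\zk$ carries this structure. The diffeomorphism $\zk\to S$ is
$z\mapsto e^{-F(z)}z$.

\section{Complex-analytic structures}

Suppose now that $m-n=2\ell$. If $m-n$ is odd, one first adds a ghost
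vertex, which replaces $\zk$ by $\zk\times\T$.

\begin{construction}[{\cite[\S3]{pa-us12}}]\label{psi}
Take any complex linear map $\Psi\colon\C^\ell\to\C^m$ such that
$\Re\Psi\colon\C^\ell\to\R^m$ is injective and $\Lambda\circ\Re\Psi=0$.
For example, if $b_1,\ldots,b_{2\ell}$ is a basis of~$V$, the matrix with
columns $b_k+ib_{\ell+k}$ will do. The homomorphism $\exp\circ\,\Psi$ is
injective, and its image
\[
  C_{\Psi,\Sigma}=\exp\Psi(\C^\ell)\cong\C^\ell
\]
acts holomorphically on~$U(\sK)$.
\end{construction}

\begin{theorem}\label{main}
Let $\sK$ underlie a complete simplicial fan $\Sigma$ in $\R^n$, let
$m-n=2\ell$, and let $\Psi$ be as in Construction~\ref{psi}. Then
\begin{itemize}
\item[(a)] $C_{\Psi,\Sigma}$ acts on $U(\sK)$ freely and properly, and
$U(\sK)/C_{\Psi,\Sigma}$ is a compact complex manifold of dimension
$m-\ell$, the quotient map being a holomorphic submersion;
\item[(b)] this manifold is $\T^m$-equivariantly diffeomorphic to~$\zk$.
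Hence $\zk$ has a complex structure in which $\T^m$ acts by holomorphic
transformations.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\dim V=2\ell$, the map $\Re\Psi$ is a real isomorphism of $\C^\ell$
onto~$V$. With $B=\Im\Psi\circ(\Re\Psi)^{-1}$ we have
\[
  C_{\Psi,\Sigma}=\{e^{v+iBv}\colon v\in V\}.
\]
So the diffeomorphism $\Phi_B$ of Theorem~\ref{slice} turns the action of
$C_{\Psi,\Sigma}$ into translation of the first factor of $V\times S$. The
action is therefore free and proper, its quotient map is the projection
$\pi\colon U(\sK)\to S$, and the quotient $S$ is compact and equivariantly
diffeomorphic to~$\zk$.

It remains to recall why the quotient is complex. Call $D\subset U(\sK)$ a
\emph{transversal} if it is an open piece of a complex affine subspace of
dimension $m-\ell$ and $\pi$ maps it diffeomorphically onto an open subset
of~$S$. The kernel of $d\pi$ at any point is the tangent space to the
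orbit, a complex subspace of dimension~$\ell$. By the inverse function
theorem, every point therefore lies on a transversal. The holomorphic map
\[
  \C^\ell\times D\to\pi^{-1}(\pi(D)),\qquad(w,y)\mapsto e^{\Psi w}y,
\]
is a diffeomorphism, because in $V\times S$ the set $D$ is a smooth graph
over $\pi(D)$. So its inverse is holomorphic, and in particular so is the
second component $(\pi|_D)^{-1}\circ\pi$ of the inverse. Restricting this
component to another transversal, we see that the charts $(\pi|_D)^{-1}$
form a holomorphic atlas on~$S$, in which $\pi$ is holomorphic. The
elements of $\T^m$ are complex linear and commute with~$\pi$. They take
transversals to transversals, and so act holomorphically on~$S$.
\end{proof}

\begin{example}[Hopf manifold]
Let $\sK$ be the boundary of an $n$-simplex, $n\ge1$, together with a
ghost vertex. Use the fan of $\C P^n$, with the zero vector at the ghost
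vertex. Then $U(\sK)$ consists of the pairs
$(\zeta,w)\in\C^\times\times(\C^{n+1}\setminus\{0\})$, and
$V=\{(a,b,\ldots,b)\}$. On $\zk$ we have $|\zeta|=1$ and $M(w)=1$, where
$M(w)=\max_j|w_j|$. Writing $|w|$ for the Euclidean norm, we may take
$F=(\log|\zeta|,\log|w|,\ldots,\log|w|)$, so that $S=S^1\times S^{2n+1}$.
The choice $\Psi(u)=(u,iu,\ldots,iu)$ gives
$B(a,b,\ldots,b)=(-b,a,\ldots,a)$ and makes $S$ a Hopf manifold.
\end{example}

\begin{remark}
The example shows why a smooth slice is needed in
Theorem~\ref{main}~(b). The subset $\zk$ also meets every orbit of both
groups once, and this gives a homeomorphism
$U(\sK)/R_\Sigma\to U(\sK)/C_{\Psi,\Sigma}$. In the example, however, it
is the map $(\zeta,w)\mapsto(M(w)^{-i}\zeta,w)$ of $S$, which is not
smooth.
\end{remark}

For $n=0$ the manifold $\zk$ is a compact complex torus. In all other
cases it is not K\"ahler. In~\cite{pa-us12} this is read off from the
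Hodge numbers for regular fans, and the polytopal case is
in~\cite{meer00}. The classical argument for Hopf and Calabi--Eckmann
manifolds applies to every fan.

\begin{proposition}
If $n>0$, the complex manifold of Theorem~\ref{main} admits no K\"ahler
metric.
\end{proposition}

\begin{proof}
Let $I$ be a maximal simplex of $\sK$, and let $J=[m]\setminus I$. Since
$\sigma_I\ne\R^n$, there is $k\in J$ with $\{k\}\in\sK$. The equations
$z_j=0$, $j\in I$, define a $C_{\Psi,\Sigma}$-invariant complex
submanifold of~$U(\sK)$. Being invariant, it meets every transversal
transversely, so its image $Y\subset S$ is a complex submanifold.

The homeomorphism $\zk\to S$ preserves the set of vanishing coordinates.
By the maximality of~$I$, it identifies $Y$ with the torus
$\{0\}^I\times\T^J$. Thus $Y$ is compact and has complex dimension $d>0$.
Inside $\D^I\times\T^J\subset\zk$ this torus is homotopic to
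$\{1\}^I\times\T^J$, which bounds
$\{1\}^I\times\D^{\{k\}}\times\T^{J\setminus\{k\}}\subset\zk$. So $Y$ is
homologous to zero. But a K\"ahler form $\omega$ would be closed and would
satisfy $\int_Y\omega^d>0$, a contradiction.
\end{proof}

\end{document}
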